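\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}{Theorem}[section]
\newcommand{\cN}{\mathcal{N}}

\title{Time-periodic transonic shocks in divergent nozzles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{130mm}{\small
\textbf{Abstract}:
Zhang, Qu and Yu showed that small time-periodic boundary perturbations of a steady isothermal transonic shock in a slowly diverging nozzle produce an exponentially stable time-periodic shock solution. We give a short proof of their theorem. It rests on one estimate for the distance between two solutions. Applied to a solution and its own time translates, this estimate gives both the derivative bounds and the periodicity, so no iteration scheme is needed. A linear substitution removes the shock displacement from the reflection law at the shock. As a result, the upper bound on the inlet Mach number can be dropped.\\
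\textbf{Keywords}: Isothermal Euler equations, Nozzle flow, Transonic shock, Time-periodic solution, Exponential stability\\
\textbf{Mathematics Subject Classification 2020}: 35B10, 35L67, 35Q31, 76H05.}
\end{minipage}
\end{center}

\section{Introduction}

A normal shock in a duct does not stay at rest when the flow at the ends of the duct fluctuates. Bruce and Babinsky~\cite{Bruce} observed experimentally that a periodic variation of the downstream conditions makes the shock oscillate periodically. Zhang, Qu and Yu~\cite{ZQY} obtained a corresponding theorem for isothermal flow in a slowly diverging nozzle. The purpose of this paper is to prove that theorem by a much shorter argument.

The description of steady shocks in nozzles goes back to Courant and Friedrichs~\cite{Courant}; see also~\cite{Embid}. Liu~\cite{Liu} found that a standing shock is stable where the duct widens and unstable where it narrows. Xin and Yin~\cite{Xin} proved global stability of symmetric shocks in divergent nozzles. Rauch, Xie and Xin~\cite{Rauch} treated quasi-one-dimensional flows without restrictions on the slope or the shock strength, and Ohnawa and Suzuki~\cite{Ohnawa} recently included flows passing through a sonic point. These works concern convergence to a steady state.

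For periodic boundary data, Yuan~\cite{Yuan} constructed periodic supersonic flows, and Qu~\cite{Qu} constructed periodic classical solutions of hyperbolic systems with dissipative boundary conditions. After~\cite{ZQY}, periodic transonic shocks were obtained for the full Euler system by Qu, Wang, Yu and Zhang~\cite{QWYZ}, and for the Euler--Poisson system by Qu and Wang~\cite{QW}. Both papers build on the analysis in~\cite{ZQY}.

We consider the isothermal Euler equations with unit sound speed,
\begin{equation}\label{euler}
\left\{\begin{aligned}
&\rho_t+(\rho u)_x=-b(x)\rho u,\\
&(\rho u)_t+(\rho u^2+\rho)_x=-b(x)\rho u^2,
\end{aligned}\right.
\qquad 0\le x\le L.
\end{equation}
Here $\rho>0$ is the density, $u$ is the velocity, and $b=a'/a\in C^1([0,L])$ is the relative slope of the cross section $a(x)$.

\begin{definition}\label{def}
A {\rm transonic shock solution} consists of a $C^1$ curve $x=\gamma(t)\in(0,L)$ and $C^1$ solutions $(\rho_l,u_l)$ and $(\rho_r,u_r)$ of~\eqref{euler} in the regions $0\le x\le\gamma(t)$ and $\gamma(t)\le x\le L$, with $u_l>1>u_r>0$. On the curve they satisfy the Rankine--Hugoniot and Lax conditions
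\begin{equation}\label{RH}
[\rho u]=\gamma'[\rho],\qquad [\rho u^2+\rho]=\gamma'[\rho u],\qquad u_l-1>\gamma'>u_r-1,
\end{equation}
where $[f]=f_r-f_l$. In particular, it is a weak solution of~\eqref{euler}.
\end{definition}

Let $(\rho_{l,*},u_{l,*})(x)$, $(\rho_{r,*},u_{r,*})(x)$ be a steady transonic shock solution with its shock at $x^*\in(0,L)$. Each branch is continued across $x^*$ as a steady solution. We impose the boundary conditions
\begin{equation}\label{bc}
\rho(t,0)=\rho_{l,*}(0)+\bar\rho_l(t),\quad u(t,0)=u_{l,*}(0)+\bar u_l(t),\quad \rho(t,L)=\rho_{r,*}(L)+\bar\rho_r(t),
\end{equation}
where
\begin{equation}\label{data}
\bar\rho_l,\ \bar u_l,\ \bar\rho_r\ \text{ are $T$-periodic},\qquad \|\bar\rho_l\|_{C^1},\ \|\bar u_l\|_{C^1},\ \|\bar\rho_r\|_{C^1}\le\epsilon.
\end{equation}
As in~\cite{ZQY}, the nozzle is assumed to diverge slowly:
\begin{equation}\label{slope}
\theta\kappa\le b(x)\le\kappa\quad\text{on }[0,L],\qquad 0<\theta\le1,\quad 0<\kappa\le\kappa_0.
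\end{equation}
The small constant $\kappa_0$ depends only on $L$ and the inlet state $(\rho_{l,*}(0),u_{l,*}(0))$. Any inlet velocity $u_{l,*}(0)>1$ is allowed.

The two results below are Theorems~1.1 and~1.2 of~\cite{ZQY}, without the hypothesis $u_{l,*}(0)<2+\sqrt3$ made there.

\begin{theorem}[Existence]\label{t1}
Assume~\eqref{slope}. There are constants $\epsilon_1,C_E>0$ such that the following holds whenever $0<\epsilon\le\epsilon_1$, $T>0$ and~\eqref{data} is satisfied.\\
1) Problem~\eqref{euler},~\eqref{bc} has a transonic shock solution $(\rho^{(T)},u^{(T)},\gamma^{(T)})$ which is defined for all $t\in\mathbb R$ and is $T$-periodic in $t$.\\
2) With norms taken in $(t,x)$ over the respective regions,
\begin{equation}\label{est1}
\|\gamma^{(T)}-x^*\|_{C^2}+\sum_{j=l,r}\big\|(\rho_j^{(T)},u_j^{(T)})-(\rho_{j,*},u_{j,*})\big\|_{C^1}<C_E\epsilon.
\end{equation}
In particular, the initial value that generates this solution obeys the same bound.
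\end{theorem}

\begin{theorem}[Stability]\label{t2}
Assume~\eqref{slope}. There are constants $\epsilon_2\in(0,\epsilon_1)$ and $C_S>0$ with the following property. Let $0<\epsilon\le\epsilon_2$ and $T>0$, and let~\eqref{data} hold. Let the initial data have one jump, at $x_0$, satisfy the compatibility conditions, and obey
\begin{equation}\label{init}
|x_0-x^*|+\sum_{j=l,r}\|(\rho_j,u_j)(0,\cdot)-(\rho_{j,*},u_{j,*})\|_{C^1}\le\epsilon.
\end{equation}
Then~\eqref{euler},~\eqref{bc} has a transonic shock solution on $t\ge0$ with these data, and
\begin{equation}\label{est2}
\begin{split}
\sum_{j=l,r}\big\|(\rho_j,u_j)(t,\cdot)&-(\rho_j^{(T)},u_j^{(T)})(t,\cdot)\big\|_{C^0}
+\sum_{n=0}^1\big|\partial_t^n(\gamma-\gamma^{(T)})(t)\big|\\
&\le C_S\,\epsilon\, e^{-\theta\kappa t/4}\le C_S\,\epsilon\,\xi^{\lfloor t/T_0\rfloor}.
\end{split}
\end{equation}
Each $C^0$ norm is taken over the interval where both functions are defined, $\xi=e^{-\theta\kappa L/4}$, and $T_0=L\max_\pm\sup_{t,x}|u\pm1|^{-1}$.
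\end{theorem}

The proof in~\cite{ZQY} alternates between a linear transport problem and a periodic ordinary differential equation for the shock. It shows that the iterates are bounded in $C^1$, converge in $C^0$ and have equicontinuous derivatives. Stability requires a separate induction, and both global existence and the supersonic flow are taken from other papers.

We work with exact solutions throughout and quote only the classical local existence theorem. Lemma~\ref{compare} says that two solutions near the steady shock approach each other exponentially, up to the difference of their boundary data. We use it four times. Comparison with the steady flow bounds a solution. Comparison with its translate by a time $h\to0$ bounds its derivatives. Comparison with its translate by $T$ shows that its long-time limit is periodic, and comparison with that limit gives stability. One further fact is needed, the uniform continuity of the derivatives, and it follows from the same three inequalities that prove the lemma.

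\begin{remark}
The wave reflected from the shock depends on the shock displacement at leading order, through the term $-2\mu\sigma$ in~\eqref{lin1}. This term is absent from the January 2025 version of~\cite{ZQY}, whose boundary function uses the identities $u_{r,*}=1/u_{l,*}$ and $\rho_{r,*}=\rho_{l,*}u_{l,*}^2$ away from $x^*$, where they fail. The coupling is kept in~\cite{QWYZ,QW}, and~\cite{QWYZ} quotes the isothermal range as $u_{l,*}(0)<1+\sqrt2$. We cancel the term by the substitution~\eqref{Z} instead of estimating it, which is why no upper bound appears. We do not claim that $\kappa_0$ is uniform in the Mach number.
\end{remark}

\begin{remark}
The compatibility conditions are recalled in Section~\ref{equiv}. They are necessary for a solution to be $C^1$ on each side of a single shock. They are implicit in~\cite{ZQY} and explicit in~\cite{QW}.
\end{remark}

\begin{remark}
Several ingredients are known. That a contracting system follows a periodic input is a standard principle for ordinary differential equations; see~\cite{Russo}. Estimates along characteristics with a loss at each reflection go back at least to Greenberg and Li~\cite{Greenberg}. The form~\eqref{shock} of the isothermal shock curve is due to Nishida~\cite{Nishida}, and the damping of the shock position in a divergent duct is central to~\cite{Liu,Xin,Rauch,ZQY}. Moduli of continuity are used for $C^1$ compactness in~\cite{LiYu,Qu,ZQY}. The substitution~\eqref{Z} subtracts a quasi-steady state, as is customary for systems with slow and fast variables~\cite{Kokotovic}.
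\end{remark}

Section~\ref{s2} rewrites the problem and proves the comparison estimate. Theorem~\ref{t1} is proved in Section~\ref{s3} and Theorem~\ref{t2} in Section~\ref{s4}.

\section{Preliminaries}\label{s2}

We write $\|\cdot\|$ for the supremum norm. The constants $C\ge1$, and those implied by $O(\cdot)$, depend only on $L$ and the inlet state. In particular they are independent of $\kappa$, $\theta$ and $T$. We decrease $\kappa_0\le1$ finitely many times to make terms $C\kappa$ small.

\subsection{The steady transonic shock solution}

Put $m=u_l-\gamma'$. The conditions~\eqref{RH} are equivalent to
\begin{equation}\label{RHm}
\rho_r=m^2\rho_l,\qquad u_r-\gamma'=1/m,\qquad m>1.
\end{equation}
We set
\[
M=u_{l,*}(x^*),\qquad \mu=\frac{M-1}{M+1},\qquad \beta=b(x^*)\in[\theta\kappa,\kappa],\qquad \nu=\frac{\beta M}{4},
\]
so that $u_{r,*}(x^*)=1/M$. A steady branch satisfies $u_*'=bu_*/(u_*^2-1)$ and $(\ln\rho_*)'=-u_*u_*'$. Hence, for small $\kappa$, both branches extend to $[0,L]$, their densities lie between $1/C$ and $C$, and
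\[
u_{l,*}=u_{l,*}(0)+O(\kappa),\qquad u_{r,*}=1/u_{l,*}(0)+O(\kappa).
\]
In particular $|u_*\pm1|\ge1/C$ and $1-\mu^2\ge1/C$.

\subsection{The equivalent system}\label{equiv}

We treat both sides of the shock together, using the Riemann invariants
\[
\Upsilon_1=u_r-\ln\rho_r,\quad \Upsilon_2=u_r+\ln\rho_r,\quad \Upsilon_3=u_l-\ln\rho_l,\quad \Upsilon_4=u_l+\ln\rho_l.
\]
In a formula with index $i$, the letter $u$ means $u_r$ if $i=1,2$ and $u_l$ if $i=3,4$. With $\lambda_i=u+(-1)^i$, system~\eqref{euler} reads $(\partial_t+\lambda_i\partial_x)\Upsilon_i=-(-1)^ibu$. For the steady solution this gives $\Upsilon_{i,*}'(x^*)=\beta s_i$, where
\begin{equation}\label{s}
s_1=-\frac1{M-1},\quad s_2=-\frac1{M+1},\quad s_3=\frac M{M-1},\quad s_4=-\frac M{M+1}.
\end{equation}
The perturbations $\Phi_i=\Upsilon_i-\Upsilon_{i,*}$, which are also the unknowns used in~\cite{ZQY} for $i=1,2$, satisfy
\begin{equation}\label{pde}
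(\partial_t+\lambda_i\partial_x)\Phi_i=-\frac{b}{\lambda_{i,*}}(u-u_*).
\end{equation}
Here $u-u_*$ equals $\frac12(\Phi_1+\Phi_2)$ or $\frac12(\Phi_3+\Phi_4)$. The conditions~\eqref{bc} become
\begin{equation}\label{ends}
\Phi_1(t,L)=\Phi_2(t,L)+\varphi_1(t),\qquad \Phi_i(t,0)=\varphi_i(t)\quad(i=3,4),
\end{equation}
with $\varphi_1=-2\ln(1+\bar\rho_r/\rho_{r,*}(L))$ and $\varphi_i=\bar u_l+(-1)^i\ln(1+\bar\rho_l/\rho_{l,*}(0))$. Under~\eqref{data}, with $\epsilon$ small, $\varphi=(\varphi_1,\varphi_3,\varphi_4)$ is $T$-periodic and $\|\varphi\|_{C^1}\le C\epsilon$. The lemmas below do not assume that $\varphi$ is periodic.

On the shock,~\eqref{RHm} gives
\[
\Upsilon_1-\Upsilon_3=\frac1m-m-2\ln m,\qquad \Upsilon_2-\Upsilon_4=\frac1m-m+2\ln m.
\]
The right-hand sides have derivatives $-(m+1)^2/m^2$ and $-(m-1)^2/m^2$. So the first relation has a smooth inverse $m=F(\Upsilon_1-\Upsilon_3)$, and the Rankine--Hugoniot conditions take the form
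\begin{equation}\label{shock}
\Upsilon_2-\Upsilon_4=G(\Upsilon_1-\Upsilon_3),\qquad \gamma'=\tfrac12(\Upsilon_3+\Upsilon_4)-F(\Upsilon_1-\Upsilon_3),
\end{equation}
where
\begin{equation}\label{FG}
G'=\Big(\frac{m-1}{m+1}\Big)^2,\qquad F'=-\frac{m^2}{(m+1)^2}.
\end{equation}

Initial data satisfy the \emph{compatibility conditions} if~\eqref{ends} and the first relation in~\eqref{shock} hold at $t=0$, together with their first derivatives along the respective boundaries. Here $\partial_t\Phi_i$ is computed from~\eqref{pde} and $\gamma'$ from~\eqref{shock}. The three boundaries are noncharacteristic, and on each of them the conditions give the invariants leaving it in terms of those arriving. Thus the local theory of mixed and free boundary problems applies.

\begin{proposition}[Li and Yu~\cite{LiYu}]\label{local}
Let $\varphi\in C^1$ and $0<x_0<L$. Suppose the initial data are $C^1$ on $[0,x_0]$ and on $[x_0,L]$, have positive density and $u_l>1>u_r>0$, and satisfy the compatibility conditions. Then, for some $t_0>0$, there is exactly one transonic shock solution on $[0,t_0]$ with these initial and boundary data and with $\gamma(0)=x_0$.
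\end{proposition}

Fix $\delta>0$ such that $\delta<\min\{x^*,L-x^*\}$ and
\begin{equation}\label{delta}
\delta\le\beta^2,\qquad |\Upsilon_{i,*}'(x)-\beta s_i|\le\beta^2\quad\text{for }|x-x^*|\le\delta,\ 1\le i\le4.
\end{equation}
We call a transonic shock solution \emph{small} if, throughout its time interval, the continuous function
\[
\cN(t)=|\gamma(t)-x^*|+\max_i\sup_x\big(|\Phi_i|+|\partial_x\Phi_i|\big)(t,x)
\]
is at most $\delta$. For such a solution,~\eqref{pde}, the second relation in~\eqref{shock} and its derivative give
\begin{equation}\label{basic}
|\partial_t\Phi_i|+|\gamma'|+|\gamma''|\le C\cN(t)\le C\kappa,\qquad m=M+O(\kappa).
\end{equation}

We record two geometric consequences. First, $-\lambda_1,\lambda_2,\lambda_3,\lambda_4\ge1/C$, while $\gamma'=O(\kappa)$. So the backward $i$-characteristic from a point $P$ ends, after a time at most $C$, at a point $P'$ on $t=0$ or on $\Gamma_i$, where
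\[
\Gamma_1=\{x=L\},\qquad \Gamma_2=\{x=\gamma(t)\},\qquad \Gamma_3=\Gamma_4=\{x=0\}.
\]
It meets $\Gamma_i$ at an angle bounded below. Second, parametrize the left and right regions by
\begin{equation}\label{y}
x=y\gamma(t)\quad\text{and}\quad x=\gamma(t)+y(L-\gamma(t)),\qquad 0\le y\le1.
\end{equation}
Two points $P,Q$ of one region are joined within it by a path of length at most $C|P-Q|$: move first with $y$ fixed and then with $t$ fixed. Hence, on any time interval, $\Phi_i$ is Lipschitz with constant $C\sup\cN$.

\subsection{Comparison of two solutions}

Let $(\Phi,\gamma)$ and $(\tilde\Phi,\tilde\gamma)$ be small solutions on $[0,t_1]$, with boundary data $\varphi$ and $\tilde\varphi$. Put
\[
D_i=\Phi_i-\tilde\Phi_i,\qquad \sigma=\beta(\gamma-\tilde\gamma),\qquad d(t)=|\sigma(t)|+\max_i\sup_x|D_i(t,x)|.
\]
Here $D_1,D_2$ are defined for $x\ge\max\{\gamma,\tilde\gamma\}$ and $D_3,D_4$ for $x\le\min\{\gamma,\tilde\gamma\}$. These two curves have Lipschitz constant $O(\kappa)$. So the description of backward characteristics remains valid in the smaller regions, with $\Gamma_2=\{x=\max\{\gamma,\tilde\gamma\}\}$.

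\begin{lemma}\label{compare}
For $0\le t\le t_1$,
\begin{equation}\label{main}
d(t)\le C\big(e^{-\nu t}d(0)+\|\varphi-\tilde\varphi\|\big),\qquad |\gamma'(t)-\tilde\gamma'(t)|\le Cd(t).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. Equations for the difference.} By~\eqref{pde},
\begin{equation}\label{diff}
(\partial_t+\lambda_i\partial_x)D_i=-\Big(\frac b{\lambda_{i,*}}+\partial_x\tilde\Phi_i\Big)(u-\tilde u)=O(\kappa d).
\end{equation}
In relations at the shock, we evaluate $D_1,D_2$ at $\max\{\gamma,\tilde\gamma\}$ and $D_3,D_4$ at $\min\{\gamma,\tilde\gamma\}$. By~\eqref{delta}, moving the argument of $\Phi_i$ or $\tilde\Phi_i$ from one shock to the other costs at most $\beta^2|\gamma-\tilde\gamma|\le\kappa d$. So does replacing $\Upsilon_{i,*}(\gamma)-\Upsilon_{i,*}(\tilde\gamma)$ by $s_i\sigma$. Therefore
\[
\Upsilon_i(t,\gamma)-\tilde\Upsilon_i(t,\tilde\gamma)=D_i+s_i\sigma+O(\kappa d).
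\]
Now subtract the relations~\eqref{shock} for the two solutions and apply the mean value theorem, using~\eqref{FG} with $m=M+O(\kappa)$. Since $s_1-s_3=-1/\mu$, $s_2-s_4=\mu$ and $\frac12(s_3+s_4)=M/(M^2-1)$ by~\eqref{s}, we find
\begin{align}
D_2-D_4&=\mu^2(D_1-D_3)-2\mu\sigma+O(\kappa d),\label{lin1}\\
\gamma'-\tilde\gamma'&=-\frac M{M+1}\sigma+\frac{M^2}{(M+1)^2}(D_1-D_3)+\frac{D_3+D_4}2+O(\kappa d).\label{lin2}
\end{align}
The second inequality in~\eqref{main} follows. It shows that $\sigma$ varies slowly: $\sigma'=\beta(\gamma'-\tilde\gamma')=O(\kappa d)$.

\emph{Step 2. Removing the shock displacement.} Define
\begin{equation}\label{Z}
Z_i=D_i+k\sigma\quad(i=1,2),\qquad Z_i=D_i\quad(i=3,4),\qquad k=\frac{2\mu}{1-\mu^2}=\frac{M^2-1}{2M}.
\end{equation}
This preserves the bound in~\eqref{diff}, because $\sigma'=O(\kappa d)$. It preserves the exit condition, because $Z_1-Z_2=D_1-D_2$. It also cancels $\sigma$ in~\eqref{lin1}. Thus
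\begin{equation}\label{Zsys}
\left\{\begin{aligned}
&(\partial_t+\lambda_i\partial_x)Z_i=O(\kappa d),&&1\le i\le4,\\
&Z_i=\varphi_i-\tilde\varphi_i&&\text{at }x=0,\ i=3,4,\\
&Z_1=Z_2+\varphi_1-\tilde\varphi_1&&\text{at }x=L,\\
&Z_2=\mu^2(Z_1-Z_3)+Z_4+O(\kappa d)&&\text{at the shock}.
\end{aligned}\right.
\end{equation}
Since $\frac M{M+1}+\frac{kM^2}{(M+1)^2}=\frac M2$, equation~\eqref{lin2} becomes
\begin{equation}\label{ode}
\sigma'+2\nu\sigma=\beta\,O\big(|Z_1|+|Z_3|+|Z_4|+\kappa d\big).
\end{equation}

\emph{Step 3. The estimate.} Take any $A>d(0)$ and put $\omega(t)=Ae^{-\nu t}+\|\varphi-\tilde\varphi\|$. Consider the finite numbers
\[
N_0=\sup\frac{|\sigma|}{\omega},\qquad N_i=\sup\frac{|Z_i|}{\omega},\qquad N=N_0+N_1+\dots+N_4,
\]
with suprema over $0\le t\le t_1$ and all admissible $x$. Then $d\le CN\omega$. Along a characteristic, $\omega$ changes by a factor at most $e^{C\nu}\le1+C\kappa$. Integrating~\eqref{Zsys} backward from $P=(t,x)$ therefore gives
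\[
|Z_i(P)|\le|Z_i(P')|+C\kappa N\omega(t).
\]
If $P'$ lies on $t=0$, then $|Z_i(P')|\le C\omega(0)\le C\omega(t)$. Otherwise we use the boundary condition at $P'$. This yields
\begin{equation}\label{three}
N_3+N_4\le R,\qquad N_1\le N_2+R,\qquad N_2\le\mu^2N_1+N_3+N_4+R,
\end{equation}
with $R=C(1+\kappa N)$. Adding these inequalities gives $(1-\mu^2)N_1\le3R$, and hence
\begin{equation}\label{solved}
N_1+N_2+N_3+N_4\le CR.
\end{equation}
Finally, $\omega(s)\le e^{\nu(t-s)}\omega(t)$ for $s\le t$, and $\beta/\nu\le4$. So~\eqref{ode} gives
\[
|\sigma(t)|\le e^{-2\nu t}|\sigma(0)|+C\beta R\int_0^te^{-2\nu(t-s)}\omega(s)\,ds\le CR\,\omega(t).
\]
Altogether $N\le C(1+\kappa N)$, so $N\le C$ for small $\kappa$. Letting $A\downarrow d(0)$ proves~\eqref{main}.
\end{proof}

\section{Existence of the time-periodic solution}\label{s3}

The equations do not depend explicitly on $t$. Hence a time translate of a small solution is a small solution with translated boundary data. We use this first to construct global solutions and then to obtain a periodic one.

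\subsection{\texorpdfstring{$C^1$}{C1} bound}

\begin{lemma}\label{bound}
A small solution on $[0,t_*)$, $0<t_*\le\infty$, satisfies
\[
\cN(t)\le C\beta^{-1}E,\qquad\text{where }E=\cN(0)+\|\varphi\|_{C^1}.
\]
\end{lemma}

\begin{proof}
Compare the solution with the steady one. Lemma~\ref{compare} gives $\beta|\gamma-x^*|\le CE$, and $|\Phi_i|\le CE$ except possibly between $\gamma(t)$ and $x^*$. The latter bound extends to that interval because $|\partial_x\Phi_i|\le\beta$.

Next compare the solution with its translate by $h>0$. In this case $\|\varphi-\tilde\varphi\|\le Eh$, and the Lipschitz bound gives $d(0)\le Ch\max_{[0,h]}\cN$. Divide~\eqref{main} by $h$ and let $h\to0$. We obtain $|\partial_t\Phi_i|\le CE$ off the shock, and by continuity up to it. Then $|\partial_x\Phi_i|\le CE$ by~\eqref{pde}.
\end{proof}

\subsection{Uniform continuity of the derivatives}

\begin{lemma}\label{uc}
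For a small solution on $[0,t_*)$, $0<t_*\le\infty$, with $\varphi'$ uniformly continuous, the functions $\partial_t\Phi_i$ and $\partial_x\Phi_i$ are uniformly continuous in their regions.
\end{lemma}

\begin{proof}
For a bounded function $f$, let
\[
\varpi(f)=\lim_{h\to0}\ \sup_{|P-Q|\le h}|f(P)-f(Q)|.
\]
This seminorm vanishes exactly on uniformly continuous functions, and $\varpi(fg)\le\|f\|\varpi(g)+\|g\|\varpi(f)$. Put $W_i=\partial_t\Phi_i$, and now let $N_i=\varpi(W_i)$ and $N=N_1+\dots+N_4<\infty$. Since the $\Phi_i$ are Lipschitz,~\eqref{pde} gives $\varpi(\partial_x\Phi_i)\le CN$. It suffices to show that $N=0$.

Write~\eqref{diff} for the solution and its translate by $h$, and integrate over a compact arc of an $i$-characteristic that avoids the shock. Divide by $h$, let $h\to0$, and extend to the whole characteristic by continuity. The result is
\begin{equation}\label{W}
W_i(P)=W_i(P')+\int_{P'}^Pf_i\,dt,\qquad f_i=-\Big(\frac b{\lambda_{i,*}}+\partial_x\Phi_i\Big)\partial_tu.
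\end{equation}
Both factors of $f_i$ are $O(\kappa)$ and have seminorm at most $CN$. Hence $\varpi(f_i)\le C\kappa N$.

Let $|P-Q|\le h$. By Gronwall's inequality, the backward characteristics from $P$ and $Q$ stay within $Ch$ of each other while both are defined. By transversality, once one has ended, the other ends within time $Ch$. So $|P'-Q'|\le Ch$, and the two time intervals in~\eqref{W} differ by a set of measure at most $Ch$. Pairs $P',Q'$ with a point on $t=0$ contribute nothing as $h\to0$, since $W_i$ is uniformly continuous on compact sets. Consequently
\[
N_i\le\varpi(W_i|_{\Gamma_i})+C\kappa N.
\]

We have $W_i=\varphi_i'$ at $x=0$ for $i=3,4$, and $W_1=W_2+\varphi_1'$ at $x=L$. Differentiating the first relation in~\eqref{shock} along the shock gives
\[
W_2=G'\,(W_1-W_3)+W_4+\gamma'\big\{G'\,\partial_x(\Upsilon_1-\Upsilon_3)-\partial_x(\Upsilon_2-\Upsilon_4)\big\}.
\]
By~\eqref{basic}, the coefficients $G'=\mu^2+O(\kappa)$ and $\gamma'=O(\kappa)$ are Lipschitz in $t$. Thus~\eqref{three} holds with $R=C\kappa N$. Its consequence~\eqref{solved} reads $N\le C\kappa N$, and so $N=0$.
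\end{proof}

\subsection{Global solutions and their periodic limit}

\begin{lemma}\label{global}
There is $\epsilon_0>0$ with the following property. If $\varphi'$ is uniformly continuous on $[0,\infty)$, the initial data are compatible, and $\cN(0)+\|\varphi\|_{C^1}\le\epsilon_0$, then the solution exists and is small on $[0,\infty)$.
\end{lemma}

\begin{proof}
Take $\epsilon_0=\beta\delta/(2C)$, with $C$ from Lemma~\ref{bound}. Let $t_*$ be the supremum of the times up to which the solution exists and is small. Then $t_*>0$ by Proposition~\ref{local}, and $\cN\le\delta/2$ on $[0,t_*)$ by Lemma~\ref{bound}.

Suppose $t_*<\infty$. By Lemma~\ref{uc} and~\eqref{basic}, the solution extends in $C^1$ to $t=t_*$, and its values there are compatible data. Proposition~\ref{local} continues it beyond $t_*$. The two pieces join in $C^1$ by~\eqref{pde} and~\eqref{shock}. Since $\cN(t_*)\le\delta/2$, the solution stays small for a further time, a contradiction.
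\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Fix a smooth function $\chi(t)$ that vanishes near $t=0$ and equals $1$ for $t\ge1$. The steady solution, taken as initial data, is compatible with the boundary data $\chi\varphi$. Moreover $\|\chi\varphi\|_{C^1}\le C\epsilon$, and $(\chi\varphi)'$ is uniformly continuous because $\varphi'$ is continuous and periodic. For $\epsilon\le\epsilon_1=\epsilon_0/C$, Lemmas~\ref{global} and~\ref{bound} give a small global solution $(\Phi,\gamma)$ with
\begin{equation}\label{size}
\cN(t)\le C\beta^{-1}\epsilon.
\end{equation}

Let $\Psi_i(t,y)$ denote $\Phi_i$ in the coordinates~\eqref{y}. By Lemma~\ref{uc} and~\eqref{basic}, the functions $\Psi_i$, $\gamma$ and their first derivatives are bounded and uniformly continuous. By the Arzel\`a--Ascoli theorem, a subsequence of the translates $(\Psi(t+nT,y),\gamma(t+nT))$, $n\to\infty$, converges in $C^1$ on compact subsets of $\mathbb R\times[0,1]$. The relations~\eqref{pde},~\eqref{ends} and~\eqref{shock} pass to $C^1$ limits. So the limit defines a small solution $(\Phi^{(T)},\gamma^{(T)})$ on $\mathbb R$ with boundary data $\varphi$, and it satisfies~\eqref{size}. Together with~\eqref{basic}, this gives~\eqref{est1} with $C_E=C/(\theta\kappa)$.

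For $t\ge1$, the solution $(\Phi,\gamma)$ and its translate by $T$ have the same boundary data. By Lemma~\ref{compare}, applied from time $1$, their distance $d(t)$ tends to zero. For a given $y$, the two points $x$ that~\eqref{y} assigns to these solutions differ by at most $d(t)/\beta$, and one of them lies in the common region. Since $|\partial_x\Phi_i|\le\beta$,
\begin{equation}\label{ydist}
\beta|\gamma(t+T)-\gamma(t)|+|\Psi_i(t+T,y)-\Psi_i(t,y)|\le3d(t)\longrightarrow0\qquad(t\to\infty).
\end{equation}
Hence the limit is $T$-periodic.
\end{proof}

\section{Stability of the time-periodic solution}\label{s4}

\begin{proof}[Proof of Theorem~\ref{t2}]
By~\eqref{data} and~\eqref{init}, $\cN(0)+\|\varphi\|_{C^1}\le C\epsilon$. If $\epsilon_2$ is small enough, Lemma~\ref{global} gives a small global solution. Compare it with the periodic solution. Their boundary data agree, and $d(0)\le C\beta^{-1}\epsilon$ by~\eqref{size}. By Lemma~\ref{compare}, the left-hand side of~\eqref{est2} is at most
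\[
C\beta^{-1}d(t)\le C\beta^{-2}\epsilon\,e^{-\nu t}.
\]
Since $\beta\ge\theta\kappa$ and $\nu\ge\theta\kappa/4$, the first inequality in~\eqref{est2} holds with $C_S=C/(\theta\kappa)^2$. Finally, $|u_r-1|<1$ gives $T_0\ge L$. Thus $t\ge L\lfloor t/T_0\rfloor$, which is the second inequality.
\end{proof}

\begin{remark}
The convergence also holds in $C^1$, without a rate, as announced in~\cite[Remark~1.3]{ZQY}. Indeed, as in~\eqref{ydist}, the difference of the two solutions in the coordinates $(t,y)$ tends to zero uniformly in $y$. Its first derivatives are uniformly continuous by Lemma~\ref{uc}, so they tend to zero as well. Differentiating the second relation in~\eqref{shock} then gives $(\gamma-\gamma^{(T)})''\to0$.
\end{remark}

\end{document}
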